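\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\overline{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Mean curvature flow in a Ricci flow background\\ without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a hypersurface moving by mean curvature in a closed manifold that evolves by Ricci flow, with no pinching condition on either. We prove that Huisken's sharp lower bound for the Gaussian area holds in every Ricci flow, and that it characterizes supersolutions of the Ricci flow. If the background shrinks to a point, exactly one level set of any function survives until the singular time, and a smooth embedded survivor is unknotted. If the normalized background converges to the unit sphere $S^{n+1}$, an immortal embedded solution either converges smoothly to a totally geodesic sphere, or the long-time average of $|A|^2$ is at least $n$. This constant is sharp. In a three-sphere of positive Ricci curvature, every immortal embedded two-sphere converges.
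\end{abstract}

{\footnotesize\textbf{Keywords}: mean curvature flow, Ricci flow, Gaussian area, totally geodesic sphere}

\section{Introduction}

Let $N^{n+1}$, $n\ge2$, be a closed connected manifold. The Ricci--mean curvature flow consists of metrics $\bar g(t)$ on $N$ and closed hypersurfaces $M_t\subset N$ with
\begin{equation}\label{1.1}
\frac{\partial x}{\partial t}=-H\nu,\qquad \frac{\partial\bar g}{\partial t}=-2\Ric,\qquad 0\le t<T .
\end{equation}
Here $\nu$ is a unit normal and $H$ is the mean curvature with respect to $\bar g(t)$. Rescaling the metric to constant volume and changing the time variable accordingly gives
\begin{equation}\label{1.2}
\frac{\partial x}{\partial t}=-H\nu,\qquad \frac{\partial\bar g}{\partial t}=-2\Ric+\frac{2\bar r}{n+1}\,\bar g ,
\end{equation}
where $\bar r$ is the mean value of the scalar curvature.

Magni, Mantegazza and Tsatis \cite{MMT} and Lott \cite{Lo} showed that Huisken's monotonicity formula \cite{Hu2} persists when the background is a gradient soliton. In a general Ricci flow the formula acquires a term that has no sign. On the long-time behaviour, Sheng and Yu \cite[Theorem 1.1]{SY} extended Huisken's theorem \cite{Hu1} for the round sphere as follows. Let $N$ be simply connected, and suppose that at the initial time
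\begin{equation}\label{1.3}
|\overline{Rm}-Rm_1|\le\eps_0(n),\qquad|\bar\nabla\overline{Rm}|\le\eps_0(n),\qquad |A|^2\le\alpha_nH^2+1 ,
\end{equation}
where $Rm_1$ is the tensor of constant curvature one, $\alpha_2=\frac{11}{16}$, and $\alpha_n=\frac4{4n-3}$ for $n\ge3$. Then the solution of \eqref{1.2} either shrinks to a round point in finite time, or exists forever and converges smoothly to a totally geodesic sphere. They single out two questions: when does the hypersurface become singular in finite time, and how does it behave if it does not? We study both questions without \eqref{1.3}.

Our first result needs no curvature assumption. Let $K(x,t;y,s)$ be the heat kernel of $\bar g(t)$, so that solutions of $\partial_th=\bar\Delta h$ satisfy $h(x,t)=\int K(x,t;y,s)h(y,s)\,dV_s(y)$.

\begin{thm}\label{A}
Let $\bar g(t)$ be a smooth family of metrics on $N$ with
\begin{equation}\label{1.4}
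\partial_t\bar g+2\Ric\ge0 .
\end{equation}
Then every mean curvature flow $M_t$ of closed immersed hypersurfaces satisfies, for all $s<t$ and $x\in N$,
\begin{equation}\label{1.5}
\sqrt{4\pi(t-s)}\int_{M_s}K(x,t;y,s)\,dA_s(y)\ \ge\ \exp\Big(-\frac{\dist_t(x,M_t)^2}{4(t-s)}\Big).
\end{equation}
The same holds with $M_t$ replaced by any weak flow that is contained in $M_s$ at time $s$. Conversely, if \eqref{1.5} holds for all smooth embedded flows, then \eqref{1.4} holds.
\end{thm}

Weak flows and the level set flow are defined in Section 2. For $x\in M_t$, \eqref{1.5} says that the Gaussian area is at least one. In Euclidean space this is a consequence of Huisken's formula, with equality for hyperplanes.

Next suppose that $T<\infty$ and $\diam(N,\bar g(t))\to0$ as $t\to T$. This covers all Ricci flows that become round, for example those with positive Ricci curvature in dimension three \cite{Ha} or with strictly $1/4$-pinched curvature \cite{BS}. It also covers the K\"ahler--Ricci flow in the first Chern class of any Fano manifold \cite{ST}. We say that a flow \emph{survives} if it is nonempty for all $t<T$. We shall see that $K(x,t;y,0)$ tends to a function $K_T(y)$ as $t\to T$.

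\begin{thm}\label{B}
Let $\bar g(t)$, $0\le t<T<\infty$, satisfy \eqref{1.4}, with $\diam(N,\bar g(t))\to0$.
\begin{enumerate}
\item[(1)] For each smooth $u_0:N\to\R$ there is exactly one $c_*$ such that the level set flow of $\{u_0=c_*\}$ survives. The level set flow of $\{u_0=c\}$ is empty as soon as $\max|\bar\nabla u_0|\cdot\diam(N,\bar g(t))<|c-c_*|$.
\item[(2)] If the level set flow of a closed hypersurface $M_0$ survives, then $\int_{M_0}K_T\,dA\ge(4\pi T)^{-1/2}$.
\item[(3)] If an embedded flow $M_t$ is smooth on $[0,T)$, then $M_0$ is connected. Moreover, $\pi_1(\partial\Omega)\to\pi_1(\Omega)$ is onto for each component $\Omega$ of $N$ cut along $M_0$.
\end{enumerate}
\end{thm}

Our main convergence theorem gives a necessary and sufficient condition for the second alternative of Huisken and Sheng--Yu. For a solution of \eqref{1.2} on $[0,\infty)$ put
\[
\kappa=\liminf_{t\to\infty}\ \frac1t\int_0^t\Big(\frac1{|M_s|}\int_{M_s}|A|^2\,dA\Big)ds .
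\]

\begin{thm}\label{C}
Let $N=S^{n+1}$, and let $\bar g(t)$ be any solution of the normalized Ricci flow that converges smoothly to a metric of constant curvature one. Let $M_t$, $0\le t<\infty$, be a smooth embedded solution of \eqref{1.2}. Then either
\begin{enumerate}
\item[(1)] $M_t$ converges in $C^\infty$, with multiplicity one, to a totally geodesic sphere, so that $\kappa=0$; or
\item[(2)] $\kappa\ge n$.
\end{enumerate}
\end{thm}

The minimal Clifford hypersurfaces in the round sphere have $\kappa=n$, so the constant is sharp for every $n$. We assume no pointwise bound on $A$ or $H$, and nothing about the regularity or multiplicity of the limit. Spherical space forms are covered by passing to the universal cover. In dimension three, the topology of a sphere forces $\kappa<n$.

\begin{coro}\label{D}
Let $\bar g(0)$ be any metric of positive Ricci curvature on $S^3$. Under \eqref{1.2}, every embedded two-sphere either becomes singular in finite time or converges smoothly to a totally geodesic sphere. Every embedded surface that is not a Heegaard surface becomes singular in finite time.
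\end{coro}

The two alternatives can also be distinguished by the rate at which neighbouring solutions move apart. The linearization of \eqref{1.2} along $M_t$ is
\begin{equation}\label{1.6}
\partial_tw=\Delta w+\Big(|A|^2+\frac{\bar r}{n+1}\Big)w .
\end{equation}

\begin{coro}\label{E}
In Theorem \ref{C}, let $w>0$ solve \eqref{1.6}. Then $\limsup_{t\to\infty}t^{-1}\log\max w$ equals $n$ in case $(1)$, and is at least $2n$ in case $(2)$.
\end{coro}

The proof of Theorem \ref{A} rests on the fact that the distance to a mean curvature flow is a supersolution of the heat equation. In Euclidean space this goes back to Evans, Soner and Souganidis \cite{ESS}; see \cite{CM} for recent related work. Comparison with the one-dimensional heat equation was used in Ricci flow by Bamler \cite{Ba}, and other characterizations of \eqref{1.4} appear in \cite{MT,HN}. For a static metric, the avoidance principle behind Theorem \ref{B}(1) is treated in \cite{HeW,Wh2}. Mramor and Sun \cite{MS} used it to prove generic extinction in three-manifolds of positive Ricci curvature. Theorem \ref{B}(3) is a parabolic version of Lawson's theorem \cite{La}.

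The proof of Theorem \ref{C} uses the two-point function of Andrews \cite{An}, with the gradient term found by Brendle \cite{Br1}; see \cite{AHLW} for the sphere and \cite{Br2} for static Riemannian backgrounds. Integrating the logarithm of a separation function is an idea of Bamler and Kleiner \cite{BK}, who proved the multiplicity one conjecture in $\R^3$ (see also \cite{SWX}). In higher dimensions, Han and Wang \cite{HW} obtained multiplicity one at the first singular time under a bound on $\int|A|^n$, and indicated an argument with tangent-ball radii. Theorem \ref{C} works at the level of $\int|A|^2$, at infinite time and with a sharp constant. For a stationary solution in the round sphere it reduces to an inequality proposed by Perdomo \cite{Pe}. Our concern is the moving case, in which the curvature may blow up as $t\to\infty$ and the background is never exactly round.

Two limitations should be stated. Inequality \eqref{1.5} is a bound and not a monotonicity formula. Also, we do not describe the limit when $\kappa\ge n$, so the multiplicity one conjecture of Chen and Sun \cite{CS} is not settled here in general.

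Section 2 introduces weak flows and derives the evolution inequality for the distance. Section 3 proves Theorems \ref{A} and \ref{B}. Section 4 contains the two-point estimate, and Section 5 proves Theorem \ref{C} and the corollaries.

\section{Preliminaries and evolution equations}

In this section and the next, $\bar g(t)$ satisfies \eqref{1.4} unless stated otherwise. The operators $\nabla$, $\Delta$ and $\Box=\partial_t-\Delta$ are those of the background, and $\dot g=\partial_t\bar g$. All local extrema and all test functions at a point $(x_0,t_0)$ refer to nearby points with $t\le t_0$. Sub- and supersolutions are understood in the viscosity sense.

A closed set $Z\subset N\times[0,T)$ is a \emph{weak flow} if the following holds. Whenever $\varphi$ is smooth and $\varphi|_Z$ has a local maximum at $(x_0,t_0)\in Z$ with $t_0>0$, there is a vector $p$ with $|p|\le1$ such that
\begin{equation}\label{2.1}
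\partial_t\varphi\ge\Delta\varphi-\nabla^2\varphi(p,p),\qquad\text{and}\quad p=\nabla\varphi/|\nabla\varphi|\ \text{ if }\nabla\varphi\ne0 .
\end{equation}
A smooth immersed flow is a weak flow, with $p=\pm\nu$. The \emph{level set flow} of a closed set is the union of all weak flows whose initial slice lies in that set. For a weak flow put $d(x,t)=\dist_t(x,Z_t)\in[0,\infty]$. This function is lower semicontinuous.

\begin{lm}\label{lm2.1}
If a smooth function $\psi$ touches $d$ from below at a point $(x_0,t_0)$ with $t_0>0$ and $0<d<\infty$, then $|\nabla\psi|=1$ and $\Box\psi\ge0$ there.
\end{lm}

\begin{proof}
Let $\gamma:[0,r]\to N$ be a shortest unit speed $\bar g(t_0)$-geodesic from $Z_{t_0}$ to $x_0$, and let $y_0=\gamma(0)$. Since $\psi(\cdot,t_0)\le r+\dist(x_0,\cdot)$, we have $|\nabla\psi|\le1$. Since $\psi(\gamma(s),t_0)\le s$, with equality at $s=r$, it follows that
\[
\nabla\psi=\gamma'(r),\qquad\nabla^2\psi(\gamma',\gamma')\le0 .
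\]
For small $v\in T_{y_0}N$ let $V$ be the parallel field along $\gamma$ with $V(0)=v$. Let $\ell(v,t)$ be the $\bar g(t)$-length of the curve $s\mapsto\exp_{\gamma(s)}V(s)$, where $\exp$ refers to $\bar g(t_0)$. The function
\[
\varphi(\exp_{y_0}v,t)=\psi(\exp_{x_0}V(r),t)-\ell(v,t)
\]
is nonpositive on $Z$ and vanishes at $(y_0,t_0)$. By the first and second variation formulas, at $(0,t_0)$ we have
\[
\partial_v\ell=0,\qquad \operatorname{tr}_{\gamma'^\perp}\partial_v^2\ell=-\int_\gamma\Ric(\gamma',\gamma'),\qquad\partial_t\ell=\frac12\int_\gamma\dot g(\gamma',\gamma').
\]
Thus $\nabla\varphi=\gamma'(0)$, and \eqref{2.1} gives
\[
\partial_t\psi-\Delta\psi+\nabla^2\psi(\gamma',\gamma')\ge\int_\gamma\big(\tfrac12\dot g+\Ric\big)(\gamma',\gamma')\ge0 .\qedhere
\]
\end{proof}

\begin{lm}\label{lm2.2}
Let $u_0$ be smooth and $L=\max|\nabla u_0|$. There is a continuous $u$ on $N\times[0,T)$ with $u(\cdot,0)=u_0$ and the following properties: $u(\cdot,t)$ is $L$-Lipschitz for $\bar g(t)$, the intervals $u(N,t)$ decrease in $t$, and every set $\{u=c\}$ is a weak flow.
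\end{lm}

\begin{proof}
We use the regularization of Evans and Spruck \cite{ES}. For $\theta>0$ solve
\[
\partial_tu^\theta=\Delta u^\theta-\nabla^2u^\theta(p,p),\qquad p=\frac{\nabla u^\theta}{\sqrt{\theta^2+|\nabla u^\theta|^2}},\qquad u^\theta(\cdot,0)=u_0 .
\]
At a spatial maximum of $|\nabla u^\theta|^2$ we have $\nabla^2u^\theta(\nabla u^\theta,\cdot)=0$, so the derivatives of $p$ drop out of its evolution equation. Commuting derivatives, and using that $p$ is parallel to $\nabla u^\theta$, we get at such a point
\[
\partial_t|\nabla u^\theta|^2\le-(\dot g+2\Ric)(\nabla u^\theta,\nabla u^\theta)\le0 .
\]
So $|\nabla u^\theta|\le L$, the equation is uniformly parabolic, and $u^\theta$ exists on $[0,T)$. Its range decreases by the maximum principle. Since $0\le I-p\otimes p\le I$, quadratic barriers give equicontinuity in time. Let $u$ be a locally uniform limit along a sequence $\theta\to0$.

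Suppose $\varphi|_{\{u=c\}}$ has a local maximum at $(x_0,t_0)$, which we may assume strict. Choose $\theta=\theta_k$ in the sequence with $k\theta_k\to0$ and $k|u^{\theta_k}-u|^2\to0$ locally uniformly. Then $\varphi-k(u^\theta-c)^2$ has local maxima at points tending to $(x_0,t_0)$. At these points $\nabla\varphi=2k(u^\theta-c)\nabla u^\theta$, and
\[
\Delta\varphi-\nabla^2\varphi(p,p)\le2k(u^\theta-c)\partial_tu^\theta+2k|\nabla u^\theta|^2(1-|p|^2)\le\partial_t\varphi+2k\theta^2 .
\]
If $\nabla\varphi(x_0,t_0)\neq0$, then $|\nabla u^\theta|/\theta\to\infty$, so $p$ subconverges to $\pm\nabla\varphi/|\nabla\varphi|$. In either case \eqref{2.1} follows in the limit.
\end{proof}

\section{The Gaussian area estimate}

Let $G(r,\sigma)=(4\pi\sigma)^{-1/2}e^{-r^2/4\sigma}$, so that $G_\sigma=G_{rr}$. We set $G(\infty,\sigma)=0$.

\begin{prop}\label{prop3.1}
For every weak flow, all $0\le s<t<T$ and all $\delta>0$,
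\begin{equation}\label{3.1}
G\big(d(x,t),t-s+\delta\big)\le\int_NG\big(d(y,s),\delta\big)K(x,t;y,s)\,dV_s(y).
\end{equation}
\end{prop}

\begin{proof}
Put $\sigma=t-s+\delta$. The function $w=G(d,\sigma)$ is upper semicontinuous. By the maximum principle it suffices to show that $w$ is a subsolution of the heat equation on all of $N$. Let $\varphi$ touch $w$ from above at $(x_0,t_0)$.

If $d=\infty$ there, then $\varphi$ has a local minimum, and $\Box\varphi\le0$.

If $0<d<\infty$, write $\varphi=G(\psi,\sigma)$, where $\psi$ touches $d$ from below. By Lemma \ref{lm2.1},
\[
\Box\varphi=G_r\Box\psi+G_{rr}(1-|\nabla\psi|^2)\le0 .
\]

If $d=0$, then $\varphi(\cdot,t_0)\ge G(\dist(x_0,\cdot),\sigma)$ near $x_0$, so $\nabla^2\varphi\ge G_{rr}(0,\sigma)\bar g$ at $x_0$. The function $G(0,\sigma)-\varphi$, restricted to $Z$, has a local maximum at $(x_0,t_0)$. Since $G_{rr}(0,\sigma)<0$ and $|p|\le1$, \eqref{2.1} gives
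\[
G_\sigma(0,\sigma)-\partial_t\varphi\ge-\Delta\varphi+\nabla^2\varphi(p,p)\ge-\Delta\varphi+G_{rr}(0,\sigma).
\]
Hence $\Box\varphi\le0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Z_s\subset M_s$. Every point of $N$ is the end of a shortest geodesic from $M_s$, and the normal exponential map has Jacobian $1+O(r)$ at distance $r$. Since $\int_\R G(r,\delta)\,dr=1$, the upper limit of the right side of \eqref{3.1} as $\delta\to0$ is at most $\int_{M_s}K\,dA_s$. This proves \eqref{1.5}.

For the converse, suppose $(\dot g+2\Ric)(v,v)<0$ for a unit vector $v$ at $(x_0,s)$. Choose a closed embedded two-sided $M_s$ through $x_0$ with normal $v$ and $A(x_0)=0$, and let it flow for a short time. The signed distance $\rho$ to $M_t$ is smooth near $(x_0,s)$. The Riccati equation for the parallel hypersurfaces gives
\[
\Box\rho=\int_0^\rho\Big(|\nabla^2\rho|^2+\big(\tfrac12\dot g+\Ric\big)(\nabla\rho,\nabla\rho)\Big)dr ,
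\]
where the integral is along the normal geodesic. So $\rho\Box\rho\le-c\rho^2$ on a neighbourhood $U\times[s,s+\tau_0]$ of $(x_0,s)$, with $c>0$. There
\[
\Box\,G(\rho,t-s)\ge\frac{c\rho^2}{2(t-s)}\,G(\rho,t-s).
\]
Let $\chi\ge0$ be a cutoff function supported in $U$ and equal to one near $x_0$. Apply Duhamel's formula to $\chi G(\rho,t-s)$ at time $s+\tau$ and at the point $x\in M_{s+\tau}$ to which $x_0$ has moved. By the small-time asymptotics of $K$, the region where $\chi\ne1$ contributes $O(\tau^k)$ for every $k$, while the source term above contributes at least $c'\tau^{1/2}$. Hence
\[
G(0,\tau)\ge\int_{M_s}K(x,s+\tau;\cdot,s)\,dA_s+c'\tau^{1/2}-O(\tau),
\]
and \eqref{1.5} fails for small $\tau$.
\end{proof}

\begin{lm}\label{lm3.2}
For two weak flows $Z,Z'$, the function $D(t)=\dist_t(Z_t,Z'_t)$ is nondecreasing.
\end{lm}

\begin{proof}
The function $D$ is lower semicontinuous. If $x\in Z_t$, then letting $s\uparrow t$ in \eqref{3.1}, with $\delta$ fixed, shows that $d(x,s)\to0$. Therefore $D$ is continuous from the left.

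Suppose $D(t_1)<D(s)$ with $s<t_1$. Choose $\eta>0$ and $b$ with $D(t_1)+\eta(t_1-s)<b<D(s)$. Let $t_0\in(s,t_1]$ be the first time at which $D(t)\le b-\eta(t-s)$. Then $D(t_0)=b-\eta(t_0-s)>0$. Let $x_0$ be the midpoint of a shortest geodesic from $Z_{t_0}$ to $Z'_{t_0}$.

On a small backward cylinder about $(x_0,t_0)$ the distance functions $d$ and $d'$ are positive, so both are supersolutions by Lemma \ref{lm2.1}. Let $\omega$ be the caloric measure of $(x_0,t_0)$ on the parabolic boundary of the cylinder. Comparing $d$ and $d'$ separately with solutions of the Dirichlet problem gives
\[
D(t_0)=(d+d')(x_0,t_0)\ge\int(d+d')\,d\omega\ge\int\big(b-\eta(t-s)\big)\,d\omega>b-\eta(t_0-s).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Take $u$ from Lemma \ref{lm2.2}. By Lemma \ref{lm3.2}, a weak flow starting in $\{u_0=c\}$ never meets $\{u=c'\}$ for $c'\ne c$. So the level set flow of $\{u_0=c\}$ is exactly $\{u=c\}$. The compact intervals $u(N,t)$ are nested and have length at most $L\diam(N,\bar g(t))$. Their intersection is a single point $c_*$, and (1) follows.

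(2) For a solution $h$ of the heat equation, the range of $h$ decreases in time. By the Bochner formula and \eqref{1.4}, $\max|\nabla h|$ is nonincreasing. Since the diameter tends to zero, $h$ converges to a constant. Applied to $K(\cdot,\cdot\,;y,0)$, this defines $K_T(y)$, and the convergence is uniform in $y$. Now take $s=0$ and $x\in Z_t$ in \eqref{1.5}, and let $t\to T$.

(3) Two components of $M_t$ would stay a definite distance apart by Lemma \ref{lm3.2}, so $M_t$ is connected. Let $\Omega_t$ be $N$ cut along $M_t$. Call a path in $\Omega_t$ with endpoints on $\partial\Omega_t$ \emph{essential} if it is not homotopic, with fixed endpoints, into $\partial\Omega_t$. We must show that there is no such path.

Otherwise let $\ell(t)>0$ be the least length of an essential path. This is a locally Lipschitz function of $t$. A minimizer $\gamma$ cannot meet the boundary at an interior point, since one of the two resulting pieces would be essential. So $\gamma$ is a geodesic normal to $M_t$ at both ends. Join its midpoint to the boundary by a shortest path. Together with one of the halves of $\gamma$ this forms an essential path, and hence $\ell(t)\le2\diam(N,\bar g(t))$.

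Let $B$ be the value of $\la-H\nu,\gamma'\ra$ at the end of $\gamma$ minus its value at the start. At a time where $\ell$ is differentiable, letting the endpoints follow the flow gives $\ell'=B+\frac12\int\dot g(\gamma',\gamma')$. Summing the second variation of length over $n$ orthonormal parallel normal fields gives $B-\int\Ric(\gamma',\gamma')\ge0$. Thus $\ell'\ge0$ by \eqref{1.4}, which contradicts $\diam(N,\bar g(t))\to0$.
\end{proof}

\section{The two-point estimate}

From now on we are in the setting of Theorem \ref{C}, and $t$ is large. The operators $\nabla$, $\Delta$ and $\Box=\partial_t-\Delta$ now belong to $M_t$. The metrics $\bar g(t)$ converge to their limit $g_\infty$ exponentially in every $C^k$; see \cite{Ha} and \cite[Theorem 2.1 and Remark 2.2]{SY}. So for some $\lambda>0$, with $\eps=e^{-\lambda t}$, both $\bar g-g_\infty$ and $\partial_t\bar g$ are $O(\eps^4)$ in $C^{10}$. In this section the constants $C$, and those in $O(\cdot)$, depend only on the background.

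\begin{lm}\label{lm4.1}
There are isometric embeddings $X_t$ of $(N,\bar g(t))$ into a fixed unit sphere $S^{L-1}\subset\R^L$, depending smoothly on $t$ as $C^8$ maps, such that
\[
\|X_t-X_\infty\|_{C^8}+\|\partial_tX_t\|_{C^8}\le C\eps .
\]
Here $X_\infty$ is a totally geodesic embedding of $(N,g_\infty)$.
\end{lm}

\begin{proof}
The metrics $\tilde g=g_\infty+\eps^{-2}(\bar g-g_\infty)$ tend to $g_\infty$ and have bounded time derivative. Fix a free isometric embedding of $g_\infty$ in some $\R^m$. By G\"unther's perturbation theorem \cite{Gu}, every metric that is $C^{8,\alpha}$-close to $g_\infty$ is induced by a $C^{8,\alpha}$-close map. This map is the fixed point of a quadratic contraction, so it depends smoothly on the metric.

Compose with an isometric immersion of $\R^m$ onto a flat torus in $S^{2m-1}$. We obtain isometric immersions $Y_t$ of $(N,\tilde g)$ in $S^{2m-1}$, with $Y_t$ and $\partial_tY_t$ bounded in $C^8$. Put $X_t(x)=(\sqrt{1-\eps^2}\,x,\ \eps Y_t(x))$, where $x\in S^{n+1}\subset\R^{n+2}$.
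\end{proof}

We identify $N$ with $X_t(N)$. Write $X$ for the position vector, and $\dot X$ for the function $\partial_tX_t$ on $N$. Let $E$ be the second fundamental form of $N$ in $S^{L-1}$, and let $\pi_x$ be the orthogonal projection of $\R^L$ onto the normal space of $N$ in $S^{L-1}$ at $x$. This normal bundle has an orthonormal frame $\zeta_\alpha$ that differs from a constant frame orthogonal to $X_\infty(N)$ by $O(\eps)$, together with its derivatives.

For $x,y\in N$ put $u=X(x)-X(y)$ and $d=|u|$. Then $d$ is comparable to the intrinsic distance. A bar over a vector denotes its projection to $T_xN$. The function $\la X(\cdot),\zeta_\alpha(x)\ra$ is $O(\eps)$ in $C^3$, vanishes to first order at $x$, and has Hessian $\la E,\zeta_\alpha\ra$ there. Taylor's formula therefore gives, with $E$ evaluated at $x$,
\begin{equation}\label{4.1}
\begin{aligned}
\pi_xu&=-\tfrac12E(\bar u,\bar u)+O(\eps d^3),\qquad \pi_yu=O(\eps d^2),\\
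\pi_x\xi&=-E(\bar u,\bar\xi)+O(\eps d^2)\quad\text{for unit }\xi\in T_yN,\\
\pi_y\xi&=E(\bar u,\xi)+O(\eps d^2)\quad\text{for unit }\xi\in T_xN .
\end{aligned}
\end{equation}

Let $e_i$ be an orthonormal basis of principal directions of $M_t$, with principal curvatures $\lambda_i$. Put $E_{ij}=E(e_i,e_j)$, $E_{i0}=E(e_i,\nu)$ and $\tau=\sum_iE_{ii}$. Then
\[
\nabla_i\nabla_jX=-h_{ij}\nu-\delta_{ij}X+E_{ij},\qquad\nabla_i\nu=\lambda_ie_i+E_{i0},
\]
and $\partial_tX=-H\nu+\dot X$ along the flow. Consequently
\begin{equation}\label{4.2}
\Box X=nX+\dot X-\tau .
\end{equation}
Applying $\Box$ to the identities $\la\nu,\nabla_jX\ra=0$, $|\nu|^2=1$, $\la\nu,X\ra=0$ and $\la\nu,\zeta_\alpha\ra=0$ gives
\begin{equation}\label{4.3}
\begin{gathered}
\la\Box\nu,e_j\ra=-\la\nu,\nabla_j\dot X\ra-\la E_{j0},\tau\ra+2\sum_i\la E_{i0},E_{ij}\ra,\\
\la\Box\nu,\nu\ra=|A|^2+O(\eps),\qquad\la\Box\nu,X\ra=2H+O(\eps),\\
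\pi_x\Box\nu=O\big(\eps(1+|A|)\big).
\end{gathered}
\end{equation}

For $x,y\in M_t$ define
\[
F=\tfrac12|u|^2,\qquad W=\la u,\nu(x)\ra,\qquad\mu(x,t)=\sup_{y\ne x}\frac{|W|}F .
\]
As $y\to x$ in a unit direction $e$, the quotient $W/F$ tends to $h(e,e)$. Since $M_t$ is embedded, $W/F$ extends continuously to the compact space obtained from $M_t\times M_t$ by blowing up the diagonal. Hence $\mu$ is continuous and $\mu\ge\max|\lambda_i|$. It is important that $\mu$ uses both sides of $M_t$.

\begin{prop}\label{prop4.2}
Let a smooth function $\Phi$ touch $\mu$ from above at a point where $\mu>0$. Then there is a tangent vector $r$ with $|r|\le C\eps$ such that, at this point,
\begin{equation}\label{4.4}
\Box\Phi\le(|A|^2-n)\Phi+2|H|-\frac{|\nabla\Phi-r|^2}{\Phi}+C\eps(1+\Phi).
\end{equation}
\end{prop}

\begin{proof}
Call the point $(x,t)$. There $0\le\Phi-\lambda_i\le2\Phi$ for either choice of $\nu$.

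\emph{Case 1: the supremum is attained at some $y\ne x$.} Choose $\nu$ so that $W=\Phi F$. The function $Z=\Phi F-W$ has a zero minimum at $(x,y,t)$. We write $\mathcal R$ for any term bounded by $C\eps(1+\Phi)d^2$. The point of the calculation is that all error terms of first order in $d$ cancel. Put
\[
a_i=\la u,e_i\ra,\qquad a=\sum_ia_ie_i,\qquad q_i=\frac{a_i}F,\qquad r_i=\frac{\la u,E_{i0}\ra}F .
\]
Then $u=a+W\nu+FX(x)+\pi_xu$, and $r_i=O(\eps^2)$ by \eqref{4.1}. The vanishing of the $x$-derivative of $Z$ reads
\begin{equation}\label{4.5}
\nabla_i\Phi=r_i-(\Phi-\lambda_i)q_i .
\end{equation}

We next choose a frame at $y$. The reflection $P\xi=\xi-\la\xi,u\ra u/F$ maps $X(x)$ to $X(y)$ and $\nu$ to $\nu-\Phi u$. The vanishing of the $y$-derivative of $Z$ says that $P\nu\perp T_yM_t$. By \eqref{4.1}, $P(T_xN)$ is $O(\eps d)$-close to $T_yN$. Hence $P(T_xM_t)$ is $O(\eps d)$-close to $T_yM_t$, and
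\begin{equation}\label{4.6}
\nu(y)=\pm(\nu-\Phi u)+O(\eps d),\qquad\tau(y)-\tau(x)=O\big(\eps(1+\Phi)d\big).
\end{equation}
Project the vectors $Pe_i$ to $T_yM_t$ and orthonormalize them. This gives a basis $\hat e_i=Pe_i+z_i$ with $z_i=O(\eps d)$ and $\la z_i,Pe_j\ra=O(\eps^2d^2)$. Moreover $z_i$ is orthogonal to $P\nu$ and to $PX(x)$. Therefore
\[
\la z_i,u\ra=-\la Pz_i,u\ra=O(\eps^2d^3),\qquad\la z_i,e_i\ra=O(\eps^2d^2).
\]
The vectors $w_i=e_i-\hat e_i=q_iu-z_i$ thus satisfy
\begin{equation}\label{4.7}
\la w_i,u\ra=2a_i+O(\eps^2d^3),\qquad\tfrac12|w_i|^2=\la w_i,e_i\ra=Fq_i^2+O(\eps^2d^2).
\end{equation}
The projection of $\hat e_i$ to $T_xN$ is $e_i-q_i\bar u+O(\eps d)$. So \eqref{4.1} gives
\begin{equation}\label{4.8}
\begin{aligned}
\la w_i,E_{i0}\ra=-\la\pi_x\hat e_i,E_{i0}\ra&=\la E(\bar u,e_i)-q_iE(\bar u,\bar u),E_{i0}\ra+\mathcal R\\
&=\la E(a,e_i),E_{i0}\ra+2a_ir_i+\mathcal R .
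\end{aligned}
\end{equation}

Consider the operator $\mathcal L=\partial_t-\sum_i(\nabla^x_{e_i}+\nabla^y_{\hat e_i})^2$. By \eqref{4.2},
\[
\mathcal Lu=nu+\dot X(x)-\dot X(y)-\tau(x)+\tau(y).
\]
Using \eqref{4.1}, \eqref{4.6} and \eqref{4.7}, we find
\begin{align*}
\mathcal LF&=\la u,\mathcal Lu\ra-\sum|w_i|^2=2nF-2F\sum q_i^2+O(\eps d^2),\\
\la\mathcal Lu,\nu\ra&=nW+\la\nabla_a\dot X,\nu\ra+\la\tau,E(a,\nu)\ra+\mathcal R .
\end{align*}
By \eqref{4.3} and the bound $|A|\le\sqrt n\,\Phi$,
\begin{align*}
\la u,\Box\nu\ra={}&|A|^2W+2HF-\la\nabla_a\dot X,\nu\ra-\la\tau,E(a,\nu)\ra\\
&+2\sum\la E(a,e_i),E_{i0}\ra+\mathcal R .
\end{align*}
By \eqref{4.7} and \eqref{4.8},
\[
\sum\la w_i,\nabla_i\nu\ra=F\sum\lambda_iq_i^2+\sum\la E(a,e_i),E_{i0}\ra+2\sum a_ir_i+\mathcal R .
\]
Since $\mathcal LW=\la\mathcal Lu,\nu\ra+\la u,\Box\nu\ra-2\sum\la w_i,\nabla_i\nu\ra$, these combine to
\[
\mathcal LW=(n+|A|^2)W+2HF-2F\sum\lambda_iq_i^2-4\sum a_ir_i+\mathcal R .
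\]
Finally, \eqref{4.5} and \eqref{4.7} give
\[
-2\sum\nabla_i\Phi\,\la u,w_i\ra=4F\sum(\Phi-\lambda_i)q_i^2-4\sum a_ir_i+\mathcal R .
\]
The terms $\sum a_ir_i$ cancel in
\begin{align*}
0\ge\mathcal LZ&=F\Box\Phi+\Phi\mathcal LF-2\sum\nabla_i\Phi\,\la u,w_i\ra-\mathcal LW\\
&=F\Big(\Box\Phi+(n-|A|^2)\Phi-2H+2\sum(\Phi-\lambda_i)q_i^2\Big)+\mathcal R .
\end{align*}
Because $0\le\Phi-\lambda_i\le2\Phi$, \eqref{4.5} yields $2\sum(\Phi-\lambda_i)q_i^2\ge|\nabla\Phi-r|^2/\Phi$. This proves \eqref{4.4} in Case 1.

\emph{Case 2: the supremum is attained on the diagonal.} Choose $\nu$ and $e_1$ so that $\Phi=\lambda_1$. Along the geodesic of $M_t$ from $x$ in the direction $e_1$ we have
\[
W=\frac{\lambda_1}2s^2+\frac16\big(\nabla_1h_{11}+\la E_{11},E_{10}\ra\big)s^3+O(s^4),\qquad F=\frac{s^2}2+O(s^4).
\]
(These two remainders may depend on $M_t$.) Since $W\le\lambda_1F$ for both signs of $s$, we get $\nabla_1h_{11}=O(\eps^2)$.

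Extend $e_1$ to a unit tangent field $v$ such that, at $x$, $\nabla_1v=\sum_{j\ge2}b_je_j$ and $\nabla_iv=0$ for $i\ge2$. Then $\Phi$ touches $h(v,v)$ from above. Hence $\nabla_i\Phi=\nabla_ih_{11}$, and
\[
\Box\Phi\le\Box h_{11}-\sum_{j\ge2}\big(4b_j\nabla_1h_{1j}-2b_j^2(\lambda_1-\lambda_j)\big),
\]
where $\Box h_{11}$ is computed in an evolving orthonormal frame. The evolution equation of the second fundamental form \cite{Lo}, \cite[Lemma 2.5]{SY} gives
\[
\Box h_{11}=(|A|^2-n)\lambda_1+2H+O\big(\eps(1+|A|)\big).
\]
Take $b_j=\nabla_1h_{1j}/(2\Phi)$. As $\lambda_1-\lambda_j\le2\Phi$, the sum above is at least $\Phi^{-1}\sum_{j\ge2}(\nabla_1h_{1j})^2$. By the Codazzi equation, $\nabla_1h_{1j}=\nabla_j\Phi+O(\eps)$. Also $\nabla_1\Phi=O(\eps^2)$. So \eqref{4.4} holds with $r_1=\nabla_1\Phi$ and $r_j=\nabla_j\Phi-\nabla_1h_{1j}$.
\end{proof}

\begin{coro}\label{cor4.3}
For every $\delta>0$ the function $\psi=\log(1+\mu/\delta)\ge0$ satisfies, in the viscosity sense,
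\begin{equation}\label{4.9}
\Box\psi\le|A|^2-\frac{n\mu}{\mu+\delta}+\frac{2|H|}\delta+C_\delta\,\eps .
\end{equation}
\end{coro}

\begin{proof}
Write a test function as $\Psi=\log(1+\Phi/\delta)$. If $\mu=0$ at the point of contact, then $\Psi$ has a minimum there and $\Box\Psi\le0$. Otherwise
\[
\Box\Psi=\frac{\Box\Phi}{\Phi+\delta}+\frac{|\nabla\Phi|^2}{(\Phi+\delta)^2},\qquad\frac{|\nabla\Phi|^2}{\Phi+\delta}\le\frac{|\nabla\Phi-r|^2}\Phi+\frac{|r|^2}\delta ,
\]
where the second relation is the Cauchy--Schwarz inequality. Now apply \eqref{4.4}.
\end{proof}

\section{Convergence of the hypersurface}

The area element evolves by $\partial_t\,dA=(-H^2+O(\eps))\,dA$. Hence
\begin{equation}\label{5.1}
|M_t|\to\mathcal A\quad\text{for some }\mathcal A<\infty,\qquad\int_0^\infty\!\!\int_{M_t}H^2\,dA\,dt<\infty .
\end{equation}
On each unit time interval the background is a rescaled Ricci flow of uniformly bounded geometry, so its heat kernel across that interval is uniformly bounded. Theorem \ref{A} then shows that $\mathcal A>0$.

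The next lemma rules out higher multiplicity when $\mu$ is small on a set of definite area.

\begin{lm}\label{lm5.1}
Suppose that $t_k\to\infty$, $\delta_k\to0$ and $\int_{M_{t_k}}H^2\to0$, and that $\{\mu\le\delta_k\}\subset M_{t_k}$ has area at least $\eta>0$. Then $M_t$ converges smoothly to a totally geodesic sphere.
\end{lm}

\begin{proof}
Regard $M_k=M_{t_k}$ as a submanifold of $\R^L$. Its mean curvature vector has length at most $|H|+n+1$. By the Besicovitch covering theorem, the points $x\in M_k$ such that $\int_{M_k\cap B_\rho(x)}|H|>|M_k\cap B_\rho(x)|$ for some $\rho$ form a set of area at most $C\int|H|$, which tends to zero. So for large $k$ there is $x_k\in M_k$ with
\begin{equation}\label{5.2}
\mu(x_k)\le\delta_k,\qquad\int_{M_k\cap B_\rho(x_k)}|H|\le|M_k\cap B_\rho(x_k)|\quad\text{for all }\rho>0 .
\end{equation}
The monotonicity formula \cite[\S17]{Si} gives $|M_k\cap B_\rho(x_k)|\le C\rho^n$ for $\rho\le1$. By the definition of $\mu$,
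\begin{equation}\label{5.3}
|\la y-x_k,\nu(x_k)\ra|\le\tfrac12\delta_k|y-x_k|^2\qquad\text{for all }y\in M_k .
\end{equation}
By Allard's compactness theorem \cite[\S42]{Si}, a subsequence of $M_k$ converges to a stationary integral varifold of mass $\mathcal A$ in the round $S^{n+1}$. By \eqref{5.3} it is supported in a great sphere $S$. The constancy theorem \cite[\S41]{Si} shows that it equals $mS$ for an integer $m\ge1$.

We claim that $m=1$. Choose a continuous $\chi\ge0$ of compact support with $\int_{\R^n}\chi(|y|)\,dy=1$, and put
\[
\Theta_k(\rho)=\rho^{-n}\int_{M_k}\chi\big(|y-x_k|/\rho\big)\,dA(y).
\]
This function is continuous in $\rho$, and $\Theta_k(0+)=1$. For fixed small $\rho$, $\lim_k\Theta_k(\rho)$ is as close to $m$ as we wish. So if $m\ge2$, there are $\rho_k\to0$ with $\Theta_k(\rho_k)=3/2$ for large $k$. The rescaled submanifolds $\rho_k^{-1}(M_k-x_k)$ have locally bounded area, and their first variations tend to zero locally by \eqref{5.2}. Any limit is supported in an $n$-plane through the origin, by \eqref{5.3} and because the rescalings of $N$ converge to an $(n+1)$-plane. By the same two theorems the limit is an integer multiple of this plane. This contradicts $\Theta_k(\rho_k)=3/2$, and proves the claim.

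By \eqref{4.2}, $M_t$ moves in $\R^L$ by its mean curvature vector plus a bounded force, which is a uniformly $C^1$ function of position, time and tangent plane. Since $m=1$, we can fix $\sigma>0$ so small that for large $k$ all Gaussian integrals of $M_k$ at scales between $\sqrt\sigma/2$ and $\sqrt\sigma$ are less than one plus any prescribed amount. Huisken's monotonicity formula with a force term and White's local regularity theorem \cite[\S4]{Wh1} then bound the curvature of $M_t$ on $[t_k+\sigma/2,t_k+\sigma]$, uniformly in $k$. Interior estimates bound its derivatives.

By \eqref{5.1}, $M_{t_k+\sigma}$ has the same varifold limit $S$, so it converges to $S$ smoothly. Therefore \eqref{1.3} holds at time $t_k+\sigma$ for large $k$. Since the solution is immortal, the theorem of Sheng and Yu shows that it converges smoothly to a totally geodesic sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
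Fix $\delta>0$ and a large time $t_0$. Let $f$ be the right side of \eqref{4.9}, which is continuous, and choose a smooth $\tilde f$ with $f\le\tilde f\le f+\eps$. Solve $\Box\tilde\psi=\tilde f$ on $M_t$ for $t\ge t_0$, with smooth initial data $\tilde\psi\ge\psi$. By Corollary \ref{cor4.3} and the maximum principle, $\tilde\psi\ge\psi\ge0$ at all later times. Hence $\Lambda(t)=\int_{M_t}\tilde\psi\,dA\ge0$ satisfies
\[
\Lambda'\le\int_{M_t}\tilde f\,dA+C\eps\Lambda ,
\]
where we discarded the nonpositive term $-\int H^2\tilde\psi$. With $J(t)=\exp(C\int_t^\infty\eps)$ this gives
\[
\int_{t_0}^tJ\int_{M_s}\tilde f\,dA\,ds\ge-J(t_0)\Lambda(t_0).
\]
Now $J\to1$, and $\int_{t_0}^t\int|H|=O(\sqrt t)$ by \eqref{5.1}. Dividing by $t$, we obtain
\begin{equation}\label{5.4}
\kappa\mathcal A\ge n\liminf_{t\to\infty}\frac1t\int_{t_0}^t\int_{M_s}\frac\mu{\mu+\delta}\,dA\,ds\qquad\text{for every }\delta>0 .
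\end{equation}

Suppose that alternative (1) fails, and let $\eta>0$. By Lemma \ref{lm5.1} there is $\delta_0>0$ such that $\{\mu\le\delta_0\}$ has area at most $\eta$ at every time $t\ge1/\delta_0$ with $\int_{M_t}H^2\le\delta_0$. The remaining times form a set of finite measure, by \eqref{5.1}. Taking $\delta=\eta\delta_0$ in \eqref{5.4} gives
\[
\kappa\mathcal A\ge\frac{n(\mathcal A-\eta)}{1+\eta}.
\]
Letting $\eta\to0$ yields $\kappa\ge n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
By Hamilton's theorem \cite{Ha} the background converges to a round metric, which we may scale to have curvature one. For an immortal embedded two-sphere, the Gauss equation and the Gauss--Bonnet theorem give
\[
\int_{M_t}|A|^2=\int_{M_t}H^2+(2+O(\eps))|M_t|-8\pi .
\]
By \eqref{5.1}, $\kappa=2-8\pi/\mathcal A<2$, so Theorem \ref{C} gives convergence.

An immortal solution of \eqref{1.2} corresponds to a solution of \eqref{1.1} that is smooth on $[0,T)$. By Theorem \ref{B}(3) the surface is connected, and its fundamental group surjects onto that of each side. As in \cite{La}, both sides are then handlebodies.
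\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Let $\beta=\limsup t^{-1}\log\max w$, and note that $\bar r/(n+1)\to n$. In case (1), $|A|\to0$ uniformly, so $\beta=n$ by the maximum principle.

In case (2) we may assume $\beta<\infty$. After multiplying $w$ by a constant, $0\le\log w\le C(1+t)$. Then \eqref{1.6} gives
\[
\frac d{dt}\int_{M_t}\log w\ge\int_{M_t}\Big(|A|^2+\frac{\bar r}{n+1}\Big)-C(1+t)\Big(\int_{M_t}H^2+\eps\Big).
\]
By \eqref{5.1}, the integral of the last term over $[0,t]$ is $o(t)$. Hence $\beta\ge\kappa+n\ge2n$.
\end{proof}

\begin{thebibliography}{AHLW}
\bibitem[An]{An} B. Andrews, Noncollapsing in mean-convex mean curvature flow, Geom. Topol. 16 (2012).
\bibitem[AHLW]{AHLW} B. Andrews, X. Han, H. Li, Y. Wei, Non-collapsing for hypersurface flows in the sphere and hyperbolic space, Ann. Sc. Norm. Super. Pisa 14 (2015).
\bibitem[Ba]{Ba} R. Bamler, Entropy and heat kernel bounds on a Ricci flow background, arXiv:2008.07093.
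\bibitem[BK]{BK} R. Bamler, B. Kleiner, On the multiplicity one conjecture for mean curvature flows of surfaces, arXiv:2312.02106.
\bibitem[Br1]{Br1} S. Brendle, A sharp bound for the inscribed radius under mean curvature flow, Invent. Math. 202 (2015).
\bibitem[Br2]{Br2} S. Brendle, An inscribed radius estimate for mean curvature flow in Riemannian manifolds, Ann. Sc. Norm. Super. Pisa 16 (2016).
\bibitem[BS]{BS} S. Brendle, R. Schoen, Manifolds with $1/4$-pinched curvature are space forms, J. Amer. Math. Soc. 22 (2009).
\bibitem[CS]{CS} J. Chen, A. Sun, Mean curvature flow with multiplicity 2 convergence in closed manifolds, arXiv:2402.04521.
\bibitem[CM]{CM} T. H. Colding, W. P. Minicozzi II, Distance between minimal surfaces and flows, arXiv:2605.10589.
\bibitem[ESS]{ESS} L. C. Evans, H. M. Soner, P. E. Souganidis, Phase transitions and generalized motion by mean curvature, Comm. Pure Appl. Math. 45 (1992).
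\bibitem[ES]{ES} L. C. Evans, J. Spruck, Motion of level sets by mean curvature I, J. Differential Geom. 33 (1991).
\bibitem[Gu]{Gu} M. G\"unther, On the perturbation problem associated to isometric embeddings of Riemannian manifolds, Ann. Global Anal. Geom. 7 (1989).
\bibitem[Ha]{Ha} R. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982).
\bibitem[HW]{HW} Y. Han, Z. Wang, Singularities of mean curvature flow with bounded total curvature II: multiplicity one, arXiv:2611.29956.
\bibitem[HN]{HN} R. Haslhofer, A. Naber, Weak solutions for the Ricci flow I, arXiv:1504.00911.
\bibitem[HeW]{HeW} O. Hershkovits, B. White, Avoidance for set-theoretic solutions of mean-curvature-type flows, arXiv:1809.03026.
\bibitem[Hu1]{Hu1} G. Huisken, Deforming hypersurfaces of the sphere by their mean curvature, Math. Z. 195 (1987).
\bibitem[Hu2]{Hu2} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, J. Differential Geom. 31 (1990).
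\bibitem[La]{La} H. B. Lawson, The unknottedness of minimal embeddings, Invent. Math. 11 (1970).
\bibitem[Lo]{Lo} J. Lott, Mean curvature flow in a Ricci flow background, Comm. Math. Phys. 313 (2012).
\bibitem[MMT]{MMT} A. Magni, C. Mantegazza, E. Tsatis, Flow by mean curvature inside a moving ambient space, J. Evol. Equ. 13 (2013).
\bibitem[MT]{MT} R. McCann, P. Topping, Ricci flow, entropy and optimal transportation, Amer. J. Math. 132 (2010).
\bibitem[MS]{MS} A. Mramor, A. Sun, On the long-time limit of the mean curvature flow in closed manifolds, arXiv:2412.03475.
\bibitem[Pe]{Pe} O. Perdomo, Rigidity of minimal hypersurfaces of spheres with two principal curvatures, Arch. Math. 82 (2004).
\bibitem[ST]{ST} N. Sesum, G. Tian, Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman), J. Inst. Math. Jussieu 7 (2008).
\bibitem[SY]{SY} W. Sheng, H. Yu, Evolving hypersurfaces by their mean curvature in the background manifold evolving by Ricci flow, arXiv:1407.5195.
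\bibitem[Si]{Si} L. Simon, Lectures on Geometric Measure Theory, Australian National University, 1983.
\bibitem[SWX]{SWX} A. Sun, Z. Wang, J. Xue, Multiplicity one for mean curvature flow of surfaces at the first singular time, arXiv:2612.16874.
\bibitem[Wh1]{Wh1} B. White, A local regularity theorem for mean curvature flow, Ann. of Math. 161 (2005).
\bibitem[Wh2]{Wh2} B. White, The avoidance principle for noncompact hypersurfaces moving by mean curvature flow, arXiv:2401.13966.
\end{thebibliography}

\end{document}
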